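# A short proof of the modular completion theorem of Bringmann, Ehlen and Schwagenscheidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Ehlen and Schwagenscheidt completed the generating series of CM traces of $j'(z)/(j(z)-j(w))$ to a smooth modular form of weights $3/2$ and $2$. We give a short, self-contained proof of their theorem. The completed series is the Fourier series of the Cauchy transform of a theta function. This transform is smooth, so convergence needs no estimate of the coefficients.

## 1. The theorem and earlier work

Write $\tau=u+iv$, $z=x+iy$ and $w=\xi+i\eta$ for points of $\mathbb H$, and put $e(t)=e^{2\pi it}$. Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $\bar\Gamma=\Gamma/\{\pm1\}$. Let $\mathcal F$ be the standard fundamental domain, and $d\mu(w)=d\xi\,d\eta/\eta^2$. Put
$$K(z,w)=\frac{j'(z)}{j(z)-j(w)},\qquad E_2^*(z)=1-\frac3{\pi y}-24\sum_{n\ge1}\sigma_1(n)e(nz).$$
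Both have weight $2$ in $z$. *Weight $3/2$ for $\Gamma_0(4)$* means, as usual, transforming like $\vartheta^3$, where $\vartheta(\tau)=\sum_{n\in\mathbb Z}e(n^2\tau)$.

Let $\mathcal Q_{-d}$ be the set of all integral binary quadratic forms $Q=[a,b,c]$ with $4ac-b^2=d$. Put $Q_z=(a|z|^2+bx+c)/y$. For $d>0$, let $z_Q\in\mathbb H$ be the root of $Q(z,1)$, and let $\omega_Q$ be the order of its stabilizer in $\bar\Gamma$. Define
$$F_d(z)=-2i\sum_{Q\in\Gamma\backslash\mathcal Q_{-d}}\frac{K(z,z_Q)}{\omega_Q}\quad(d>0),\qquad F_0=\frac{2\pi}3E_2^*,\qquad F_d=0\quad(d<0),$$
$$\widetilde F_d(z;v)=-2\sum_{Q\in\mathcal Q_{-d}\setminus\{0\}}\frac{Q_z}{Q(z,1)}\,e^{-4\pi v|Q(z,1)|^2/y^2}.$$
We also need the theta series
$$\Theta(\tau,z)=\sum_{d\in\mathbb Z}\theta_d(z;v)e(d\tau),\qquad \theta_d(z;v)=\sum_{Q\in\mathcal Q_{-d}}(2-16\pi vQ_z^2)\,e^{-4\pi v|Q(z,1)|^2/y^2}.$$
It is $-4\pi$ times the Kudla–Millson theta function $\Theta_{KM}$ of [BES].

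**Theorem** ([BES, Theorem 1.1]). *Each $F_d^*=F_d+\widetilde F_d$ extends by continuity to a smooth function on $\mathbb H\times\mathbb R^+$. The series*
$$A^*(\tau,z)=\sum_{d\in\mathbb Z}F_d^*(z;v)e(d\tau)$$
*converges locally uniformly on $\mathbb H\times\mathbb H$ to a smooth function. This function has weight $2$ for $\Gamma$ in $z$ and weight $3/2$ for $\Gamma_0(4)$ in $\tau$.*

Our proof also shows that the series and all its termwise derivatives converge absolutely and locally uniformly, and that everywhere on $\mathbb H\times\mathbb H$
$$A^*(\tau,z)=\frac{i}{2\pi}\int_{\mathcal F}K(z,w)\,\Theta(\tau,w)\,d\mu(w).\tag{1}$$

*Normalization.* The introduction of the arXiv version of [BES] prints $2\pi/6$ in $F_0$. This is a misprint: Theorem 5.5 there, from which Theorem 1.1 is deduced, has $2\pi/3$. Only one value can work, since a nonzero function independent of $\tau$ cannot have weight $3/2$.

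### Earlier work

The only complete proof I know is the original one. It applies the Ehlen–Sankaran theory of preimages under the lowering operator [ES] once in each variable. It evaluates the two preimages using the Bruinier–Funke lift [BF] and Borcherds products, and then identifies them. Convergence and smoothness rest on an appendix of growth estimates for weight $3/2$ forms, which uses exact coefficient formulas and bounds for analytically continued Kloosterman zeta functions.

Three other results are close.

* Ehlen and Sankaran [ES, Theorem 1.3] prove, for each fixed $z$, that a generating series of differences of Green functions is modular. The series $A^*$ is formally a $z$-derivative of such a series.
* Mihatsch and Zhang [MZ] give a more direct comparison of Green functions, using the Laplacian in the geometric variable. Their proof relies on compactness of the Shimura variety.
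* Alfes-Neumann and Schwagenscheidt [AS, Theorem 3.1] use Stokes' theorem to expand the regularized Kudla–Millson lift of a fixed meromorphic modular function. (See [BFIL] for a related lift.) Applied to $K(z,\cdot)$ for a fixed non-CM point $z$, and combined with their evaluation of the constant term, their formula gives (1) at that point. They do not treat smoothness or uniform convergence as the pole $z$ moves through the dense set of CM points.

### What is new

The contribution here is the proof. We treat the integral in (1) as the inverse of the lowering operator in $z$, which simplifies matters in two ways.

First, a cutoff argument shows that the integral is jointly smooth (Lemma 1). This replaces the appendix of [BES].

Second, we cancel the CM poles before integrating. A single residue (Lemma 2) then identifies every Fourier coefficient at every $z$. This replaces the preimage theory and the lift computations in [BES]. It also avoids the regularization, the integrals around CM points and the rapid decay of $\Theta$ used in [AS].

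The cutoff argument and the Cauchy–Pompeiu formula are classical techniques. Lemma 3 is a form of Kudla's Green equation [K], also used in [BF] and [AS]. Lemma 4 is the known theta transformation law [KM]. We prove all four lemmas, using only textbook analysis and standard facts about $j$, $E_2^*$, $\vartheta$ and $\Gamma_0(4)$.

## 2. The Cauchy transform

Call a function on $\mathbb H$ *moderate* if it is $O(y^N)$ on $\mathcal F$ for some $N$. The lowering operator $L=-2iy^2\partial_{\bar z}$ takes weight $2$ to weight $0$. For a $\Gamma$-invariant function $\phi$, put
$$T\phi(z)=\frac{i}{2\pi}\int_{\mathcal F}K(z,w)\phi(w)\,d\mu(w).$$

**Lemma 1.** *Let $\phi(\tau,w)$ be smooth on $\mathbb H\times\mathbb H$ and $\Gamma$-invariant in $w$. Suppose that $\phi$ and each of its derivatives in $u,v$ are moderate in $w$, locally uniformly in $\tau$. Then $\int_{\mathcal F}|K\phi|\,d\mu$ is locally bounded in $(\tau,z)$. The function $T\phi$ is smooth in $(\tau,z)$ and has weight $2$ in $z$.*

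*Proof.* Let $U$ be an open disc with compact closure in $\mathbb H$. Choose $\chi\in C_c^\infty(\mathbb H)$ with $\chi=1$ on $U$, and put
$$K_0(z,w)=K(z,w)-\sum_{\gamma\in\bar\Gamma}\frac{\chi(\gamma w)}{z-\gamma w}.$$
The sum is locally finite in $w$.

We claim that $K_0$ extends smoothly to $U\times\mathbb H$. Near a point $(z_1,w_1)$ of this set, $j(z)-j(w)$ vanishes exactly on the distinct smooth curves $z=\gamma w$ with $\gamma w_1=z_1$. Each has multiplicity one, because $j'(z)$ does not vanish identically on it. Hence, locally,
$$j(z)-j(w)=E(z,w)\prod_{\gamma w_1=z_1}(z-\gamma w)$$
with $E$ holomorphic and nowhere zero. This includes the case of elliptic points. Taking the logarithmic derivative in $z$ shows that $K-\sum_{\gamma w_1=z_1}(z-\gamma w)^{-1}$ is holomorphic near $(z_1,w_1)$. For these $\gamma$ we have $\chi(\gamma w)=1$ near $w_1$, and the other terms of the sum defining $K_0$ are smooth near $(z_1,w_1)$. The claim follows.

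Put $g(\tau,w)=\chi(w)\phi(\tau,w)\eta^{-2}$, extended by zero to $w\in\mathbb C$. Unfolding the sum and substituting $\zeta=z-w$ gives, for $z\in U$,
$$\int_{\mathcal F}K\phi\,d\mu=\int_{\mathcal F}K_0\phi\,d\mu+\int_{\mathbb C}g(\tau,z-\zeta)\,\frac{d^2\zeta}{\zeta}.$$
For large $\eta$ the orbit of $w$ misses the support of $\chi$. There $K_0=K$, and this function and all its $z$-derivatives are $O(e^{-2\pi\eta})$ on $U$, since $|j(w)|\asymp e^{2\pi\eta}$. In the last integral, $1/\zeta$ is locally integrable, and $g$ is smooth with support in $\mathbb H\times\operatorname{supp}\chi$.

So both integrals on the right converge absolutely, locally uniformly in $(\tau,z)$. Both may be differentiated under the integral sign any number of times. The weight in $z$ is that of $K$. ∎

**Lemma 2** (Cauchy–Pompeiu). *Let $f$ be smooth of weight $2$ for $\Gamma$, with $f$ and $Lf$ moderate. Then $f=T(Lf)$.*

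*Proof.* By Lemma 1, both sides are continuous of weight $2$. So we may take $z$ in the interior of $\mathcal F$. The form $\alpha=K(z,w)f(w)\,dw$ is $\Gamma$-invariant in $w$. Its only singularity in $\mathcal F$ is at $w=z$, where $K=(z-w)^{-1}+O(1)$. Elsewhere
$$d\alpha=2iK\,\partial_{\bar w}f\,d\xi\wedge d\eta=-K\,Lf\,d\mu.$$
Apply Stokes' theorem to $\mathcal F\cap\{\eta\le Y\}$ with the disc $|w-z|<\varepsilon$ removed. The sides of $\mathcal F$ cancel in pairs. The top edge contributes $O(Y^Ne^{-2\pi Y})$. The clockwise circle contributes $2\pi if(z)+o(1)$. Letting $Y\to\infty$ and $\varepsilon\to0$ gives
$$2\pi if(z)=-\int_{\mathcal F}K\,Lf\,d\mu.\qquad ∎$$

## 3. The coefficients and the theta series

For $Q=[a,b,c]$, put $p=Q_z$ and $r=Q(z,1)/y$. With $B=2ax+b$ and $C=ax^2+bx+c$, we have $p=C/y+ay$ and $r=C/y-ay+iB$. Therefore
$$p^2-|r|^2=4ac-b^2,\qquad M:=p^2+|r|^2=2a^2y^2+B^2+2C^2/y^2.\tag{2}$$
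In particular, $M\gg(a^2+b^2+c^2)/y^2$ for $z$ in $\mathcal F$ or in a fixed compact set. For such $z$ and each $n\ge0$ it follows that
$$\sum_{Q\in\mathbb Z^3}(1+M)^ne^{-2\pi vM}=O(y^3),\tag{3}$$
locally uniformly in $v$.

By (2),
$$\Theta(\tau,z)=\sum_{Q\in\mathbb Z^3}\varphi_\tau(p,r),\qquad \varphi_\tau=(2-16\pi vp^2)G_\tau,\qquad G_\tau=e(\tau p^2-\bar\tau|r|^2),$$
and $|G_\tau|=e^{-2\pi vM}$. For $\gamma\in\Gamma$ we have
$$(Q\circ\gamma)_z=Q_{\gamma z},\qquad (Q\circ\gamma)(z,1)=Q(\gamma z,1)/\gamma'(z).$$
So $\Theta$ has weight $0$ in $z$, and $\widetilde F_d$ has weight $2$. By (3), **$\Theta$ satisfies the hypotheses of Lemma 1, and each $\theta_d(\cdot\,;v)$ is moderate.**

**Lemma 3.** *For each $d$, the function $F_d^*$ extends smoothly to $\mathbb H\times\mathbb R^+$. For fixed $v$ it is moderate, has weight $2$, and satisfies $LF_d^*=\theta_d$.*

*Proof.* The weight is clear from the above.

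*Smoothness.* On a compact set, all but finitely many terms of $\widetilde F_d$ have $|r|^2=(M-d)/2\ge1$. By Gaussian decay, the sum of these terms converges uniformly with all its derivatives. If $d\le0$ and $Q\ne0$, then $Q(z,1)$ has no zero in $\mathbb H$. So we need only consider $d>0$ and a point $z_Q$ with $Q\in\mathcal Q_{-d}$ positive definite.

The singular terms of $\widetilde F_d$ at $z_Q$ are those of $Q$ and $-Q$, and they are equal. We have $p=\sqrt{d+|r|^2}$. Write
$$\sqrt{d+t}\;e^{-4\pi vt}=\sqrt d+t\,h(t,v),$$
where $h$ is smooth for $t>-d$. The two terms add up to
$$-\frac{4\sqrt d}{Q(z,1)}-\frac{4\bar r}{y}\,h(|r|^2,v).$$
The second summand is smooth. The first has a simple pole with residue $4i$, because $2az_Q+b=i\sqrt d$.

In $F_d$, only the two distinct classes of $Q$ and $-Q$ contribute a pole at $z_Q$. Since $j(z)-j(z_Q)$ vanishes there to order $\omega_Q$, this pole is simple with residue $-4i$. The poles cancel.

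*Growth.* The function $F_d$ is bounded as $y\to\infty$, since $K(z,z_Q)\to-2\pi i$ and $E_2^*\to1$. Suppose $y^2\ge d$. Then $M\ge2d$: this is trivial for $d\le0$, and for $d>0$ it follows from (2) and $a\ne0$. Hence
$$p^2=\tfrac12(M+d)\le\tfrac32(M-d)=3|r|^2.$$
Each term of $\widetilde F_d$ is therefore at most $4y^{-1}e^{2\pi vd}e^{-2\pi vM}$ in absolute value. Now apply (3).

*The differential equation.* Direct differentiation gives $Lp=-Q(z,1)$. By (2), $L|r|^2=-2p\,Q(z,1)$. Thus, away from the poles,
$$L\left(\frac{-2p}{Q(z,1)}\,e^{-4\pi v|r|^2}\right)=(2-16\pi vp^2)\,e^{-4\pi v|r|^2}.$$
For $d\ne0$ we have $LF_d=0$ there. For $d=0$ we have $LF_0=\frac{2\pi}3\cdot\frac3\pi=2$, which is the term $Q=0$ of $\theta_0$. So $LF_d^*=\theta_d$ off a discrete set, and everywhere by continuity. ∎

**Lemma 4.** *The function $\Theta$ has weight $3/2$ for $\Gamma_0(4)$ in $\tau$.*

*Proof.* Fix $z$ and use $(p,r)\in\mathbb R\times\mathbb C$ as coordinates on the space of real forms. We take Fourier transforms with respect to Lebesgue measure in these coordinates and the pairing
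$$p_1p_2-\operatorname{Re}(r_1\bar r_2)=2a_1c_2+2a_2c_1-b_1b_2.$$
The dual lattice $\Lambda$ of $\mathbb Z^3$ is given by $a,c\in\frac12\mathbb Z$ and $b\in\mathbb Z$. Note that $4ac-b^2$ is still integral on $\Lambda$.

Put $\tau'=-1/(4\tau)$ and $v'=\operatorname{Im}\tau'=v/(4|\tau|^2)$. The Gaussian integral gives
$$\widehat G_\tau=(-2i\tau)^{-1/2}(2i\bar\tau)^{-1}G_{\tau'}.$$
Multiplication by $p^2$ transforms into $-(2\pi)^{-2}\partial_p^2$. Hence
$$\widehat\varphi_\tau=\Bigl(2-\frac{4iv}{\tau}-\frac{4\pi vp^2}{\tau^2}\Bigr)\widehat G_\tau=\frac{\bar\tau}{\tau}\,(2-16\pi v'p^2)\,\widehat G_\tau=-(-2i\tau)^{-3/2}\varphi_{\tau'}.$$
Poisson summation now gives, with $\kappa$ independent of $\tau$,
$$\Theta(\tau,z)=\kappa\,(-2i\tau)^{-3/2}\sum_{Q\in\Lambda}\varphi_{\tau'}(p,r),\qquad \vartheta(\tau)=(-2i\tau)^{-1/2}\vartheta(\tau').$$
So $\Theta/\vartheta^3$ has period $1$ both as a function of $\tau$ and as a function of $\tau'$. That is, it is invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto\tau/(4\tau+1)$. These maps generate $\Gamma_0(4)/\{\pm1\}$. ∎

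## 4. Proof of the theorem

The first assertion is part of Lemma 3.

Let $I=T\Theta$ be the right side of (1). By Lemma 1, it is smooth on $\mathbb H\times\mathbb H$ and has weight $2$ in $z$. By Lemma 4, it has weight $3/2$ for $\Gamma_0(4)$ in $\tau$. Fubini's theorem and Lemmas 3 and 2 give
$$\int_0^1I(\tau,z)\,e(-d\tau)\,du=T\theta_d=T(LF_d^*)=F_d^*(z;v).$$
Thus $\sum_dF_d^*(z;v)e(d\tau)$ is the Fourier series in $u$ of the smooth periodic function $I$. By integration by parts in $u$, its $d$-th term and each derivative of that term are $O(|d|^{-N})$ for every $N$, uniformly on compact sets. The series therefore converges to $I$ absolutely and locally uniformly, with all derivatives. This proves the theorem and (1). ∎

## 5. Complements

The proof is complete. Several companion statements in [BES] follow with little extra work.

**Differential equations.** Let $\Theta_S=4v\sum_{Q\in\mathbb Z^3}G_\tau$ be the Siegel theta function. Put $L_\tau=-2iv^2\partial_{\bar\tau}$, $R_\tau=2i\partial_\tau-\frac1{2v}$ and $R_z=2i\partial_z$. We have $R_zp=-\overline{Q(z,1)}/y^2$, and termwise differentiation gives
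$$LA^*=\Theta,\qquad L_\tau A^*=8\pi v^2\sum_Q\frac{p\,\overline{Q(z,1)}}{y^2}\,G_\tau=\tfrac14R_z\Theta_S,\qquad R_\tau\Theta_S=\Theta.$$
The Laplacians are $\Delta_{2,z}=-R_zL$ and $\Delta_{3/2,\tau}=-R_\tau L_\tau$. Hence $4\Delta_{3/2,\tau}A^*=\Delta_{2,z}A^*$. These are the equations of [BES, Proposition 1.2], whose constants are those for $-A^*/(4\pi)$.

**The expansion in $z$.** For large $y$ we have
$$K(z,w)=-2\pi i\sum_{m\ge0}j_m(w)e(mz),$$
where $j_m(w)=e(-mw)+O(e(w))$ is a polynomial in $j(w)$ [AKN]. Put $j_m=0$ for $m<0$. Let $P_{m,y}(w)$ be the sum of $e(-m\gamma w)$ over those $\gamma\in\bar\Gamma_\infty\backslash\bar\Gamma$ with $\operatorname{Im}\gamma w\ge y$, where $\bar\Gamma_\infty$ is the group of translations.

Moving the line of integration upward and collecting residues gives, for every $y$ and almost every $w$,
$$\frac i{2\pi}\int_0^1K(z,w)e(-mz)\,dx=j_m(w)-P_{m,y}(w).$$
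By (1) and Fubini's theorem,
$$A^*(\tau,z)=\sum_{m\in\mathbb Z}e(mz)\int_{\mathcal F}\bigl(j_m(w)-P_{m,y}(w)\bigr)\Theta(\tau,w)\,d\mu(w).$$
The right side is $-4\pi$ times the series $\Theta_{KM}^{\#}$ of [BES]. So their two completions agree, as in [BES, Proposition 5.6] for $D=1$. The further evaluation of these integrals in terms of Zagier's weight $3/2$ forms is [BES, Theorem 5.1], which we neither use nor reprove.

**Twists.** Let $\psi$ be a bounded, even, $\Gamma$-invariant function on integral forms. Insert $\psi(Q)$ into the sums defining $F_d$, $\widetilde F_d$ and $\theta_d$, and multiply $F_0$ by $\psi(0)$. Lemma 3 and the Fourier series argument are unchanged. The twisted series therefore converges to the smooth function $T\Theta_\psi$, and inherits every linear transformation law in $\tau$ satisfied by the series $\Theta_\psi$.

For example, take $\psi$ to be the genus character of a positive fundamental discriminant, restricted to a congruence class of discriminants. After rescaling $\tau$, this gives the components of the vector-valued series in [BES, Theorem 5.5].
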